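\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\done}{\begin{flushright}$\Box$\end{flushright}}

\begin{document}
\title{On the particle energy and the sharp Buchdahl inequality for the spherically symmetric Einstein-Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Static spherically symmetric solutions of the Einstein-Vlasov system with mass $M$ and outer radius $R_1$ satisfy $2M/R_1\leq 8/9$, and Andr\'easson's thin shells approach this value. We determine the optimal bound when the largest particle energy $E_0$, in units of the rest mass, is prescribed. Every steady state has $E_0>1/\sqrt2$ and
\[
\frac{2M}{R_1}<1-2E_0^2\sin^2\Big(\frac13\arcsin\frac{1}{\sqrt2E_0}\Big),
\]
and for each $E_0>1/\sqrt2$ we construct shells which approach equality. The constant $8/9$ is the limit $E_0\to\infty$. For gravitationally bound particles the optimal constant is $\sqrt3/2$. For distribution functions $\phi(E)L^l$ it is $1/2$, although $2m/r$ can approach $8/9$ in the interior as $l\to\infty$, as predicted numerically by Andr\'easson and Rein. For isotropic steady states we prove that $2m/r<1/2$ at every radius.
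\end{abstract}

\section{Introduction}
Buchdahl's inequality \cite{Bu},
\[
\frac{2M}{R_1}\leq\frac89,
\]
was first derived for fluid balls whose density does not increase outwards. Andr\'easson \cite{An1} showed that collisionless matter can come arbitrarily close to equality. He constructed static shells, supported in $[R_0,R_1]$, with $R_1/R_0\to1$ and $2M/R_1\to8/9$. He later proved \cite{An2} that
\begin{equation}
\Gamma:=\sup_{r>0}\frac{2m(r)}{r}\leq 1-\frac{1}{(1+2\Omega)^2}\label{known}
\end{equation}
whenever $\rho,p\geq0$ and $p+q\leq\Omega\rho$ for a constant $\Omega>0$. Here $m$ is the quasi-local mass, $\rho$ the energy density, $p$ the radial pressure and $q$ twice the tangential pressure. Karageorgis and Stalker \cite{KS} gave a phase plane approach to such bounds. Vlasov matter has $\Omega=1$, so $8/9$ is the optimal constant for it. The shell construction has since been extended to massless particles \cite{AFT}, to charged particles \cite{Th} and to shells around a black hole \cite{An3}.

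The particles in the shells of \cite{An1} have energies which tend to infinity. In this paper we find the optimal inequality, and shells which saturate it, at every finite energy. To formulate the problem we first recall the equations.

We use units in which $G$, $c$ and the particle mass equal one, and write
\[
ds^2=-e^{2\mu(r)}dt^2+e^{2\lambda(r)}dr^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),
\]
with $\lambda(0)=\lambda(\infty)=\mu(\infty)=0$. The field equations are
\begin{gather}
e^{-2\lambda}(2r\lambda_r-1)+1=8\pi r^2\rho,\qquad e^{-2\lambda}(2r\mu_r+1)-1=8\pi r^2p,\label{ee1}\\
\mu_{rr}+(\mu_r-\lambda_r)(\mu_r+1/r)=4\pi qe^{2\lambda}.\label{ee2}
\end{gather}
Thus $e^{-2\lambda}=1-2m/r$, where $m(r)=4\pi\int_0^rs^2\rho\,ds$. The distribution function $f(r,w,L)\geq0$ depends on the radial momentum $w$ and the squared angular momentum $L$. With $\varepsilon=\sqrt{1+w^2+L/r^2}$, it is constant along the characteristics of
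\[
w\,\partial_rf-(\mu_r\varepsilon^2-L/r^3)\,\partial_wf=0,
\]
and
\begin{equation}
(\rho,p,q)=\frac{\pi}{r^2}\int_{-\infty}^\infty\int_0^\infty\Big(\varepsilon,\frac{w^2}{\varepsilon},\frac{L}{r^2\varepsilon}\Big)f\,dL\,dw.\label{moments}
\end{equation}
The energy $E=e^\mu\varepsilon$ of a particle is conserved. We put
\[
E_0=\operatorname*{ess\,sup}_{\{f>0\}}E,\qquad \sigma(r)=\frac{e^{2\mu(r)}}{E_0^2}.
\]
By a \emph{steady state} we mean a solution with $\lambda,\mu\in C^1([0,\infty))$, $\mu\in C^2((0,\infty))$, continuous $\rho,p,q$ and $E_0<\infty$, such that $\rho\not\equiv0$ has compact support. The smallest and largest points of the support are $R_0\geq0$ and $R_1$, and $M=m(R_1)$.

Steady states are usually obtained from an ansatz $f=\Phi(E,L)$. The one used in \cite{An1} is
\begin{equation}
f=(1-E/E_0)_+^k(L-L_0)_+^l,\qquad L_0>0.\label{shell}
\end{equation}
We also consider the \emph{non-shells}
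\begin{equation}
f=\phi(E/E_0)L^l,\qquad l\geq0,\label{nonshell}
\end{equation}
where $\phi\geq0$ is bounded, measurable and zero on $(1,\infty)$. No monotonicity of $\phi$ is assumed. The case $l=0$ is the isotropic one. For either ansatz one prescribes $\sigma(0)$ and solves (\ref{ee1}), after which (\ref{ee2}) holds automatically and the condition $\mu(\infty)=0$ determines $E_0$; see \cite[Section 2]{AR}.

We address three questions.

\medskip
\noindent i) Which values of $E_0$ occur, and how large can $2M/R_1$ be for a given $E_0$? The case $E_0\leq1$, in which all particles are gravitationally bound, is the relevant one for star clusters.

\medskip
\noindent ii) How compact can a non-shell be? This case was left open in \cite{An1}. The numerical study \cite[Section 4.2]{AR} predicts that the supremum of $\Gamma$ is less than $8/9$ for each $l$ and tends to $8/9$ as $l\to\infty$.

\medskip
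\noindent iii) How much can the bound on $\Gamma$ be lowered in the isotropic case?

\medskip
The known inequality does not answer (i). It can be applied with $\Omega=1-\sigma(0)$, and then gives $e^{-\lambda}\geq1/(3-2\sigma(0))$. A refinement in terms of the central redshift, for non-increasing densities, is also found in \cite[Section 4]{AR}. These bounds reduce to $8/9$ when the central redshift is large. Our main observation is that $\sigma(0)$ can be replaced by the local value $\sigma(r)$ as long as $\sigma(r)\leq1/2$, and that a different optimal bound takes over beyond that value.

Several ingredients come from earlier work. The variables $2m/r$ and $8\pi r^2p$ are those of Bondi \cite{Bo} and of \cite{KS}, and identity (\ref{Kdot}) below is the differential form of the basic identity in \cite{An1,An2}. The relations obeyed by an infinitely thin shell of counter-rotating particles go back to Evans \cite{Ev}. Gleiser and Ramirez \cite{GR} recovered them as limits of Vlasov shells with a single value of $L$. Derivations of the Israel junction conditions by Andr\'easson and Sarbach and by Riojas are described in \cite{ARi}, where the first integral of our Lemma 4 also appears. The limiting relation in Theorem 2 is therefore the expected one. What we need from that theorem is the existence of the shells, with control of $E_0$.

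Concerning (iii), Bondi \cite{Bo} found a bound of about $0.70$ for isotropic matter with $3p\leq\rho$. Bors and Sta\'nczy \cite{BS} use moment estimates and a barrier to bound $2m/r$ for one isotropic family, the fermionic Michie-King model, and report an example in which it reaches about $0.493$. As far as we recall, the threshold $1/2$ has been observed in the numerical work of G\"unther, Straub and Rein, cf.\ \cite{GSR}. We know of no earlier proof of it for general isotropic states.

Section 2 contains the statements. Section 3 collects identities and formulas for the matter terms, and the theorems are proved in section 4.

\section{Main results}
Define the increasing function
\[
\beta(\sigma)=\begin{cases}1/(3-2\sigma),&0<\sigma\leq1/2,\\ \sqrt{\sigma/2},&\sigma\geq1/2.\end{cases}
\]
The function $2b^3/(3b-1)$ decreases from $\infty$ to $1/2$ on $(1/3,1/2]$. For $E>1/\sqrt2$ let $b_*(E)\in(1/3,1/2)$ be the point where it equals $E^2$. Solving the cubic gives
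\[
\mathcal B(E):=1-b_*(E)^2=1-2E^2\sin^2\Big(\frac13\arcsin\frac1{\sqrt2E}\Big).
\]
This function increases from $3/4$ to $8/9$. Moreover $\mathcal B(1)=\sqrt3/2$, and $3b_*-1>2/(27E^2)$ gives $\mathcal B(E)<8/9-4/(243E^2)$.

The first two theorems answer question (i). In the first, no ansatz for $f$ is assumed.

\begin{theorem}
Every steady state satisfies
\begin{equation}
\frac{2m(r)}{r}<1-\beta(\sigma(r))^2\quad\mbox{for all }r>0.\label{pointwise}
\end{equation}
Furthermore,
\begin{equation}
E_0>\frac1{\sqrt2}\qquad\mbox{and}\qquad\frac{2M}{R_1}<\mathcal B(E_0).\label{main}
\end{equation}
\end{theorem}

For the ansatz (\ref{shell}) with $k,l\geq0$, put $\kappa=k+l+3/2$. Given $R_0,L_0>0$ let
\begin{equation}
\sigma_0=\frac{R_0^2}{R_0^2+L_0},\qquad \delta=\Big(\frac{R_0^2}{8\pi^2g(0)(R_0^2+L_0)^{l+2}}\Big)^{1/(\kappa+1)},\qquad B=\frac1{3-2\sigma_0}.\label{param}
\end{equation}
The constant $g(0)>0$ depends only on $k$ and $l$ and is defined in Lemma 2. Every pair $(\sigma_0,\delta)\in(0,1)\times(0,\infty)$ arises from exactly one pair $(R_0,L_0)$.

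\begin{theorem}
Fix $k,l\geq0$ and $\bar\sigma\in(0,1)$. If $\sigma_0\leq\bar\sigma$ and $\delta$ is sufficiently small, there is a steady state supported in an interval $[R_0,R_1]$ and given there by (\ref{shell}). Uniformly in $\sigma_0\in(0,\bar\sigma]$,
\begin{equation}
\frac{R_1}{R_0}=1+S\delta+O(\delta^2),\quad \frac{2M}{R_1}=1-B^2+O(\delta),\quad E_0^2=\frac{B^2}{\sigma_0}\,(1+O(\delta)),\label{asym}
\end{equation}
where
\[
S=\int_B^12b\,\big[2(\kappa+1)(1-b)(b/B-1)\big]^{-\kappa/(\kappa+1)}db.
\]
In particular, for every $E>1/\sqrt2$ there is a sequence of such shells with
\[
E_0=E,\qquad R_1/R_0\to1,\qquad 2M/R_1\to\mathcal B(E).
\]
The constant $1/\sqrt2$ in (\ref{main}) is also optimal, and so is $\beta(\sigma)$ in (\ref{pointwise}) for every $\sigma\in(0,2)$.
\end{theorem}

The shells of \cite{An1} correspond to $R_0\to0$ with $L_0$ fixed. Then $\sigma_0$ and $\delta$ tend to zero, and (\ref{asym}) gives $2M/R_1\to8/9$ and $E_0\to\infty$. It also shows that $R_1/R_0-1$ is asymptotic to a constant times $R_0^{2/(\kappa+1)}$, whereas the upper and lower bounds on the width in \cite{An1} have different orders.

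\begin{corollary}
Steady states with $E_0\leq1$ satisfy $2M/R_1<\sqrt3/2$, and this constant is optimal among them. The inequality holds in particular for every steady state which is globally of the form $f=\Phi(E,L)$.
\end{corollary}

Hence the shells of \cite{An1} with small $R_0$ are not globally of this form, as was suspected there. The first steady states with this property are due to Schaeffer \cite{Sc}.

The next theorem answers question (ii).

\begin{theorem}
(a) Every steady state of the form (\ref{nonshell}) satisfies
\[
\frac{2M}{R_1}<\frac12\qquad\mbox{and}\qquad\Gamma\leq\frac89-\frac{4}{27(2l+3)}.
\]
(b) Fix $k\geq0$ and $\sigma_0\in(0,1/2]$, and consider the steady states (\ref{nonshell}) with $\phi(\alpha)=(1-\alpha)_+^k$ and $\sigma(0)=\sigma_0$. Then
\[
\lim_{l\to\infty}\Gamma=1-\frac1{(3-2\sigma_0)^2}.
\]
If $\sigma_0=1/2$, then also $2M/R_1\to1/2$. Thus, over all non-shells, the supremum of $2M/R_1$ is $1/2$ and the supremum of $\Gamma$ is $8/9$.
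\end{theorem}

The steady states in (b) exist by \cite[Theorem 3.1]{RR}: if $k,l\geq0$ and $k<l+3/2$, then the solution with this $\phi$ and any $\sigma(0)\in(0,1)$ has finite mass and compact support.

Our last result concerns question (iii).

\begin{theorem}
Every isotropic steady state, that is, every steady state of the form (\ref{nonshell}) with $l=0$, satisfies $\Gamma<1/2$.
\end{theorem}

We do not claim that this last constant is optimal. The example in \cite{BS} indicates that there is little room to lower it.

\section{Static shells and non-shells of Vlasov matter}
Throughout, a dot denotes $r\,d/dr$, and
\begin{gather*}
x=\frac{2m}{r},\qquad y=8\pi r^2p,\qquad u=8\pi r^2\rho,\qquad b=e^{-\lambda}=\sqrt{1-x},\\
\nu=\dot\mu=\frac{x+y}{2b^2},\qquad K=b\nu=\frac{x+y}{2b}.
\end{gather*}
The function $\sigma$ is constant on $[0,R_0]$ and strictly increasing afterwards. Since $\sigma<1$ wherever $\rho>0$, we have $\sigma(0)<1$. Adding the equations (\ref{ee1}) shows that $\mu+\lambda$ is non-decreasing. Hence $e^\mu\leq b$, with equality for $r\geq R_1$.

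\begin{lemma}
Every steady state satisfies
\begin{gather}
\dot x=u-x=-2b\dot b,\qquad \dot\sigma=2\sigma\nu,\qquad \dot y=8\pi r^2q-(u+y)\nu,\label{basic}\\
b\dot K=-K(b+K)+4\pi r^2(\rho+p+q),\label{Kdot}\\
p+q\leq(1-\sigma)\rho.\label{trace}
\end{gather}
\end{lemma}

\textit{Proof of Lemma 1: }The first two identities follow from the definitions. By (\ref{ee2}) and the sum of the equations (\ref{ee1}),
\[
(r^2e^{\mu-\lambda}\mu_r)_r=4\pi r^2e^{\mu+\lambda}(\rho+p+q).
\]
Since $r^2e^{\mu-\lambda}\mu_r=re^\mu K$, this is (\ref{Kdot}). Differentiating $y=2bK-x$ then gives the equation for $y$. Finally, $\varepsilon^{-2}=e^{2\mu}/E^2\geq\sigma$ almost everywhere on $\{f>0\}$, so that
\[
\rho-p-q=\frac\pi{r^2}\iint\frac f\varepsilon\,dL\,dw\geq\sigma\rho.
\]
\done

For the shell ansatz, matter is present where $\eta:=1-\sigma(1+L_0/r^2)$ is positive.

\begin{lemma}
For the ansatz (\ref{shell}),
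\[
\rho=\pi r^{2l}\sigma^{-l-2}\eta_+^\kappa\,g(\eta),\qquad p=\pi r^{2l}\sigma^{-l-2}\eta_+^{\kappa+1}h(\eta),
\]
where $g$ and $h$ are smooth and positive on $(-\infty,1)$, and $h(0)/g(0)=1/(2\kappa+2)$.
\end{lemma}

\textit{Proof of Lemma 2: }For $\eta>0$ substitute $w=\sqrt{\eta/\sigma}\,\omega$ and $L=L_0+r^2\eta j/\sigma$ in (\ref{moments}). With $\zeta=1-\omega^2-j$ we have $\alpha:=E/E_0=\sqrt{1-\eta\zeta}$ and $1-\alpha=\eta\zeta/(1+\alpha)$. The formulas follow with
\[
g(\eta)=\iint\frac{\alpha\,\zeta^kj^l}{(1+\alpha)^k}\,dj\,d\omega,\qquad h(\eta)=\iint\frac{\omega^2\zeta^kj^l}{\alpha(1+\alpha)^k}\,dj\,d\omega,
\]
where the integrals extend over $\{j>0,\ \zeta>0\}$. At $\eta=0$ these are Dirichlet integrals in the variables $(\omega^2,j,\zeta)$, with parameters $(1/2,l+1,k+1)$ and $(3/2,l+1,k+1)$. Their ratio is $h(0)/g(0)=(1/2)/(\kappa+1)$.
\done

For the non-shells put $n=2l+3$ and, for $0<\sigma<1$,
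\[
I_j(\sigma)=\int_{\sqrt\sigma}^1\alpha^nv^j\phi(\alpha)\,d\alpha,\qquad v=\sqrt{1-\sigma/\alpha^2},\qquad\theta=\frac{I_n}{I_{n-2}}.
\]

\begin{lemma}
A steady state of the form (\ref{nonshell}) has $\sigma(R_1)=1$. On $(0,R_1)$ we have $\rho,p>0$ and
\begin{equation}
q=(n-1)p,\qquad ny=\theta u,\qquad u\leq nx.\label{nsid}
\end{equation}
If $l=0$, then moreover
\begin{equation}
\frac{\dot u}{u}\leq2-\Big(3+\frac u{3y}\Big)\nu.\label{udot}
\end{equation}
If $\phi(\alpha)=(1-\alpha)^k_+$, then $\theta(\sigma)\to1-\sigma$ as $l\to\infty$, locally uniformly on $(0,1)$.
\end{lemma}

\textit{Proof of Lemma 3: }Use polar coordinates in momentum space, $w=\varepsilon v\cos\psi$ and $\sqrt L/r=\varepsilon v\sin\psi$, with $\varepsilon=\alpha/\sqrt\sigma$. The mean of $\cos^2\psi$ with respect to $\sin^{2l+1}\psi\,d\psi$ is $1/n$. Hence, with a constant $c_l>0$,
\[
\rho=c_lr^{2l}\sigma^{-l-2}I_{n-2},\qquad np=p+q=c_lr^{2l}\sigma^{-l-2}I_n.
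\]
By the definition of $E_0$, these are positive for $r>0$ exactly when $\sigma<1$. Thus $\sigma(R_1)=1$. The function $r^{-2l}\rho$ is non-increasing, so $m\geq4\pi r^3\rho/n$. This proves (\ref{nsid}).

Let $l=0$. Since $\phi$ is bounded and $1/v$ is integrable, $I_1$ is $C^1$, cf.\ \cite[Lemma 2.2]{RR}. From $2\sigma\partial_\sigma v=v-1/v$ we get $2\sigma I_1'=I_1-I_{-1}$, and so
\[
\dot u/u=2-(3+I_{-1}/I_1)\nu.
\]
The Cauchy-Schwarz inequality gives $I_{-1}/I_1\geq I_1/I_3=u/(3y)$, which proves (\ref{udot}).

Finally, $\theta$ is the mean of $v^2$ with respect to the measure $\alpha^2(\alpha^2-\sigma)^{l+1/2}(1-\alpha)^kd\alpha$ on $(\sqrt\sigma,1)$. After normalization this measure concentrates at $\alpha=1$ as $l\to\infty$, locally uniformly in $\sigma$.
\done

Both of our limiting arguments use the following first integral, cf.\ \cite[Section 3]{ARi}. Here $b,\nu$ and $K$ are the functions of $(x,y)$ defined above.

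\begin{lemma}
Let $\Omega>0$ and $B=1/(1+2\Omega)$. Along any $C^1$ curve $(x(\tau),y(\tau))$ with $x<1$ and $y'=(\Omega-\nu)x'$, the quantity
\[
K-(1+\Omega)(1-b)=\frac{y-(1-b)(b/B-1)}{2b}
\]
is constant.
\end{lemma}

\textit{Proof of Lemma 4: }We have $b'=-x'/(2b)$, and therefore $K'=(x'+y'+\nu x')/(2b)=-(1+\Omega)b'$.
\done

\section{Proofs of Theorems 1--4}
\textit{Proof of Theorem 1: }The only properties of the matter that we use are $\rho,p\geq0$, $\sigma(0)<1$ and (\ref{trace}). Write $\beta=\beta(\sigma)$ and define
\[
c(\sigma)=\frac1{2\beta}+\Big(\frac32-\sigma\Big)\beta,\qquad K_0=c(\sigma)-(2-\sigma)b,\qquad W=K-K_0.
\]
For $\sigma\leq1/2$ we have $c=2-\sigma$. For $\sigma\geq1/2$ we have $\sigma=2\beta^2$ and
\begin{equation}
c=\frac1{2\beta}+\frac{3\beta}2-2\beta^3,\qquad 2\sigma c'=-\frac1{2\beta}+\frac{3\beta}2-6\beta^3.\label{c}
\end{equation}
Both branches give $c'(1/2)=-1$, so $c\in C^1((0,\infty))$. Inserting $K=(1-b^2+y)/(2b)$ we find
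\[
W=\frac y{2b}+\frac{(\beta-b)\big(1-(3-2\sigma)\beta b\big)}{2b\beta}.
\]
The elementary inequality
\begin{equation}
1-3t+4t^3=(1+t)(2t-1)^2\geq0,\qquad t\geq0,\label{cubic}
\end{equation}
shows that $(3-2\sigma)\beta\leq1$ and $\beta\geq\sqrt{\sigma/2}$ for all $\sigma$. Since $y\geq0$ and $b\leq1$, it follows that
\begin{equation}
W<0\quad\Longrightarrow\quad b>\beta.\label{implies}
\end{equation}

We shall prove that $W<0$ for $r>R_0$. By (\ref{Kdot}) and (\ref{trace}),
\[
b\dot K\leq-K(b+K)+(2-\sigma)u/2.
\]
When we add $(2-\sigma)b\dot b=(2-\sigma)(x-u)/2$, the density cancels. Using $b\dot\sigma=2\sigma K$ we obtain
\[
b\dot W\leq(1-\sigma/2)(1-b^2)-K(K+D),\qquad D:=(1+2\sigma)b+2\sigma c'(\sigma).
\]
With $K=K_0+W$ this becomes
\begin{equation}
b\dot W\leq Q(\sigma,b)-GW,\label{Wdot}
\end{equation}
where
\[
Q(\sigma,b)=(1-\sigma/2)(1-b^2)-K_0(K_0+D),\qquad G=K+K_0+D.
\]

\begin{lemma}
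If $0<\sigma<2$ and $\beta(\sigma)<b\leq1$, then $Q(\sigma,b)\leq0$. The inequality is strict if $b<1$ and $\sigma\neq1/2$.
\end{lemma}

\textit{Proof of Lemma 5: }For $\sigma\leq1/2$ we have $K_0=(2-\sigma)(1-b)$ and $K_0+D=b+(2-3\sigma)(1-b)$. Hence
\begin{equation}
Q=3(2-\sigma)(\sigma-1/2)(1-b)^2,\label{Qone}
\end{equation}
which proves the claim in this case.

Now let $1/2<\sigma<2$, so that $1/2<\beta<1$. As a function of $b$, $Q$ is a quadratic polynomial with leading coefficient $3(2-\sigma)(\sigma-1/2)>0$. At $b=\beta$, (\ref{c}) gives
\[
K_0=\frac{1-\beta^2}{2\beta},\qquad K_0+D=(2-\sigma)\beta,
\]
so $Q(\sigma,\beta)=0$. At $b=1$ it gives
\begin{equation}
K_0=\frac{(1-\beta^2)(2\beta-1)^2}{2\beta}>0,\qquad K_0+D=(1-\beta)(4\beta-1)(2\beta+1)>0,\label{atone}
\end{equation}
so $Q(\sigma,1)<0$. By convexity, $Q<0$ on $(\beta,1]$.
\done

We first show that $W<0$ on some interval $(R_0,r_1]$. At $R_0$ we have $b=1$ and $K=0$. If $\sigma(0)>1/2$, then $W(R_0)<0$ by (\ref{atone}), and the claim follows by continuity.

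If $\sigma(0)\leq1/2$, then $W(R_0)=0$ and $G(R_0)=1$. Choose $r_1>R_0$ such that $G>0$, $\beta<b<1$ and $\sigma\neq1/2$ on $(R_0,r_1]$. By (\ref{Wdot}) and Lemma 5, $\dot W<0$ at each point of this interval where $W\geq0$. If there were such a point, then $W$ would attain its maximum over $[R_0,r_1]$ in $(R_0,r_1]$. At that point $W\geq0$ and $\dot W\geq0$, which is a contradiction.

Next let $[r_1,r_2)$ be the maximal interval on which $W<0$. On it $\beta<b\leq1$ by (\ref{implies}), and in particular $\sigma<2$. Lemma 5 and (\ref{Wdot}) give $b\dot W\leq-GW$, so
\[
W(r)\leq W(r_1)\exp\Big(-\int_{r_1}^r\frac{G(s)}{s\,b(s)}\,ds\Big).
\]
Since $G/b$ is continuous on $(0,\infty)$, this forces $r_2=\infty$. Thus $b>\beta$ for $r>R_0$. For $r\leq R_0$ the same holds because $b=1$ and $\sigma<1$. This proves (\ref{pointwise}).

At $r=R_1$ we have $\sigma=b^2/E_0^2$. Therefore
\[
b>\beta\geq\sqrt{\sigma/2}=\frac{b}{\sqrt2E_0},
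\]
and $E_0>1/\sqrt2$. If $b\geq1/2$, then $b>b_*(E_0)$ trivially. If $b<1/2$, then $\sigma<1/2$, and $b>\beta$ reads $b(3-2b^2/E_0^2)>1$. This means that $b>1/3$ and $2b^3/(3b-1)<E_0^2$, so again $b>b_*(E_0)$. This proves (\ref{main}).
\done

\textit{Proof of Theorem 2: }On $[0,R_0]$ set $x=0$ and $\sigma=\sigma_0$. There $\eta\leq0$, with equality at $R_0$. For $r\geq R_0$ introduce $\tau,\xi$ and $\chi$ by
\[
r=R_0e^{\delta\tau},\qquad\eta=\delta\xi,\qquad\sigma=\sigma_0e^{2\chi}.
\]
By (\ref{param}), $8\pi^2g(0)R_0^{2l+2}\sigma_0^{-l-2}=\delta^{-\kappa-1}$. Also $\dot\eta=2(1-\eta-\sigma)-2\nu(1-\eta)$. By Lemma 2 the equations (\ref{ee1}) become
\begin{equation}
\begin{aligned}
x'&=e^{(2l+2)\delta\tau-(2l+4)\chi}\,\xi_+^\kappa\,\frac{g(\delta\xi)}{g(0)}-\delta x,\\
\xi'&=2(1-\delta\xi-\sigma_0e^{2\chi})-2\nu(1-\delta\xi),\\
\chi'&=\delta\nu,
\end{aligned}\label{scaled}
\end{equation}
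with $x=\xi=\chi=0$ at $\tau=0$. Here a prime denotes $d/d\tau$, and
\[
\nu=\frac{x+y}{2(1-x)},\qquad y=e^{(2l+2)\delta\tau-(2l+4)\chi}\,\xi_+^{\kappa+1}\,\frac{h(\delta\xi)}{g(0)}.
\]
Conversely, a solution of (\ref{scaled}) with $\delta>0$ solves (\ref{ee1}). Indeed, the difference between $\delta\xi$ and $1-\sigma(1+L_0/r^2)$ satisfies a linear homogeneous equation and vanishes initially.

Since $\kappa>1$, the right-hand side of (\ref{scaled}) is $C^1$ in all variables and in $(\delta,\sigma_0)$, as long as $x<1$ and $\delta\xi<1$. This includes the values $\delta=0$ and $\sigma_0=0$.

Take $\delta=0$ and put $\Omega=1-\sigma_0$. Then $\chi=0$ and
\[
x'=\xi_+^\kappa,\qquad\xi'=2(\Omega-\nu),\qquad y=\frac{\xi_+^{\kappa+1}}{2\kappa+2}.
\]
Thus $y'=(\Omega-\nu)x'$, and Lemma 4 gives
\begin{equation}
y=(1-b)(b/B-1),\qquad\nu=(1+\Omega)(1-b)/b.\label{profile}
\end{equation}
Since $y\geq0$, we have $B\leq b\leq1$, and the solution exists for all $\tau\geq0$.

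Initially $\xi'=2\Omega>0$. The function $\xi$ is concave, because $b$ is non-increasing. If $\xi$ were positive for all $\tau>0$, it would be non-decreasing and $x$ would be unbounded. Hence $\xi$ has a first positive zero. There $y=0$ and $b<1$, so $b=B$ and
\[
\xi'=-2\Omega(1+2\Omega)<0.
\]
By (\ref{profile}), this zero lies at $\tau=\int\xi^{-\kappa}dx=S$.

Both zeros of $\xi$ are thus simple. We now apply $C^1$ dependence on parameters and the implicit function theorem, together with the compactness of $[0,\bar\sigma]$. For small $\delta$, the function $\xi$ is positive on an interval $(0,\tau_1)$ and negative just beyond it, and
\[
\tau_1=S+O(\delta),\qquad b(\tau_1)=B+O(\delta),\qquad\chi(\tau_1)=O(\delta),
\]
uniformly in $\sigma_0\in[0,\bar\sigma]$.

Put $R_1=R_0e^{\delta\tau_1}$. For $r>R_1$ set $f=0$ and continue the metric as a Schwarzschild metric. The ansatz already gives vacuum on an interval to the right of $R_1$, so the result is a solution. Normalizing $\mu(\infty)=0$ gives $E_0^2=b(R_1)^2/\sigma(R_1)$, and this $E_0$ is the essential supremum of $E$ on $\{f>0\}$. This proves (\ref{asym}).

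It remains to prove the optimality statements. The function $\sigma_0/B^2=\sigma_0(3-2\sigma_0)^2$ increases strictly from $0$ to $2$ on $[0,1/2]$. Given $E>1/\sqrt2$, let $\sigma_*\in(0,1/2)$ be the point where it equals $E^{-2}$. Since $B^2/\sigma_0=2B^3/(3B-1)$, the corresponding value of $B$ is $b_*(E)$. For fixed $\delta$, $E_0$ depends continuously on $\sigma_0$. By (\ref{asym}) and the intermediate value theorem there are values $\sigma_0(\delta)\to\sigma_*$ for which $E_0=E$. Along these shells $R_1/R_0\to1$ and $2M/R_1\to\mathcal B(E)$.

The choice $\sigma_0=1/2$ gives $E_0\to1/\sqrt2$. For $\sigma_0\leq1/2$, the pair $(\sigma,b)$ at $R_1$ tends to $(\sigma_0,\beta(\sigma_0))$. In the exterior of the shells with $\sigma_0=1/2$ we have $b=E_0\sqrt\sigma$, and this approaches $\beta(\sigma)$ for every $\sigma\in(1/2,2)$.
\done

\textit{Proof of Corollary 1: }The first assertion follows from Theorems 1 and 2, since $\mathcal B$ is increasing and $\mathcal B(1)=\sqrt3/2$. Suppose that $f=\Phi(E,L)$ everywhere and $E_0>1$. Then for some $a>0$, $\Phi$ is positive on a subset of positive measure of $\{E\geq1+a,\ L\leq1/a\}$. All these values of $(E,L)$ occur at every sufficiently large radius. Hence $\rho>0$ for all large $r$, which contradicts the compactness of the support.
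\done

\textit{Proof of Theorem 3: }(a) By Lemma 3, $1-2M/R_1=e^{2\mu(R_1)}=E_0^2$. Theorem 1 therefore gives $2M/R_1<1/2$.

For the bound on $\Gamma$ put
\[
a=\frac3{2n},\qquad K_1=2(1-b)-a(1-b)^2,\qquad U=K-K_1,
\]
and note that $0\leq K_1\leq2(1-b)$. Lemma 1, together with $p+q\leq\rho$ and $u-x\leq(n-1)(1-b^2)$, gives
\[
b\dot U\leq-K(b+K)+1-b^2+a(n-1)(1+b)(1-b)^2.
\]
We have $K(b+K)=K_1(b+K_1)+(b+K+K_1)U$ and
\[
1-b^2-K_1(b+K_1)\leq(1-b)^2\big(-3+a(4-3b)\big).
\]
Since $n\geq3$, we also have $4-3b+(n-1)(1+b)\leq2n$. Together these give
\[
b\dot U\leq-(b+K+K_1)U.
\]
As $U$ vanishes at the centre, $U\leq0$ everywhere.

Inserting $K\geq(1-b^2)/(2b)$ we find $3b-1\geq2ab(1-b)$. Thus $b\geq1/3$. If $b\leq2/3$, then $b(1-b)\geq2/9$ and $b\geq1/3+2/(9n)$. In all cases $b^2\geq1/9+4/(27n)$, as claimed.

(b) Put $\Omega=1-\sigma_0\geq1/2$ and $B=1/(1+2\Omega)=\beta(\sigma_0)$. Theorem 1 gives $\Gamma<1-B^2$, so we need a matching lower bound. In the variable $\tau=n\log r$, equations (\ref{basic}) and (\ref{nsid}) read
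\begin{equation}
x'=\frac y\theta-\frac xn,\qquad y'=y\Big(1-\frac1n-\Big(\frac1\theta+\frac1n\Big)\nu\Big),\qquad\sigma'=\frac{2\sigma\nu}n.\label{large}
\end{equation}
As $\tau\to-\infty$ we have $(x,y,\sigma)\to(0,0,\sigma_0)$.

Fix a small $\epsilon>0$. Let $\tau_\epsilon$ be the first point at which $x+y=\epsilon$ or $\sigma=\sigma_0+\epsilon$. It exists because $\sigma(R_1)=1$. For $\tau\leq\tau_\epsilon$ and $n$ large we have $\nu\leq x+y\leq\epsilon$ and, by Lemma 3, $\theta\geq1/4$. Hence $y'\geq y/2$. It follows that $x'\leq8y'$, so $x\leq8y$ and $\nu\leq9y\leq18y'$. Consequently
\[
\log(\sigma/\sigma_0)\leq36\epsilon/n\quad\mbox{for }\tau\leq\tau_\epsilon.
\]
For large $n$ we therefore have $x+y=\epsilon$ and $y\geq\epsilon/9$ at $\tau_\epsilon$.

Translate $\tau_\epsilon$ to $0$. Any sequence $l\to\infty$ has a subsequence along which the data at $0$ converge. By Lemma 3 the vector field in (\ref{large}) converges locally uniformly to that of
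\[
x'=y/\Omega,\qquad y'=y(1-\nu/\Omega),\qquad\sigma'=0,
\]
where $\Omega=1-\sigma$, and the limiting data have $\sigma=\sigma_0$. The limiting field is smooth. Hence the solutions converge on every compact interval on which the limiting solution exists.

For the limiting solution $y>0$ and $x$ is increasing. Lemma 4 gives
\begin{equation}
y=(1-b)(b/B-1)+2bW_\epsilon\label{near}
\end{equation}
with a constant $W_\epsilon=O(\epsilon)$. Thus $b$ stays away from $0$, the solution exists for all $\tau\geq0$, and it converges to an equilibrium. At the equilibrium $y=0$. Also $\nu\geq\Omega$ there, since otherwise $y$ would eventually increase. These two facts give $b^2\leq B<1$ in the limit, and then (\ref{near}) gives $b=B+O(\epsilon)$.

Since $\epsilon$ and the sequence were arbitrary, there are radii $r_l$ such that
\[
b(r_l)\to B,\qquad\sigma(r_l)\to\sigma_0\qquad\mbox{as }l\to\infty.
\]
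This proves that $\Gamma\to1-B^2$. If $\sigma_0=1/2$, then $B=1/2$. Theorem 1 and $e^\mu\leq b$ give
\[
\frac12<E_0^2=\frac{e^{2\mu(r_l)}}{\sigma(r_l)}\leq\frac{b(r_l)^2}{\sigma(r_l)}\to\frac12 .
\]
Hence $2M/R_1=1-E_0^2\to1/2$.
\done

\textit{Proof of Theorem 4: }By Theorem 3(a) we have $x<1/2$ for $r\geq R_1$. Since the supremum $\Gamma$ is attained, it suffices to prove that $x<1/2$ on $(0,R_1)$. On this interval put
\[
s=\sqrt{u/x},\qquad X=\frac x{1-x}.
\]
By (\ref{nsid}), $0<s\leq\sqrt3$. We must show that $X<1$.

The pressure can be eliminated from (\ref{udot}), because
\[
\Big(3+\frac u{3y}\Big)(x+y)=3x+\frac u3+3y+\frac{ux}{3y}\geq3x+\frac u3+2\sqrt{ux}=\frac{x(s+3)^2}3.
\]
Together with $\dot x=x(s^2-1)$ this gives
\begin{equation}
\dot X=X(1+X)(s^2-1),\qquad\dot s\leq\frac s{12}\big(6(3-s^2)-X(s+3)^2\big).\label{plane}
\end{equation}
These relations no longer involve $\phi$.

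We construct a barrier $X=F(s)$. Let $F=1$ for $s\leq1$. For $s=1+t$ with $0\leq t\leq\sqrt3-1$, let
\[
F=\frac NP,\qquad N=2+5t-12t^2+2t^3,\qquad P=2+5t.
\]
Then
\[
-F'=\frac{4t(12+12t-5t^2)}{P^2}\geq0,
\]
so $F$ is $C^1$ and non-increasing. At $t=\sqrt3-1$ we have $N=41\sqrt3-71$, which is positive since $3\cdot41^2=5043>5041=71^2$. Thus $0<F(\sqrt3)\leq F\leq1$.

By (\ref{plane}), the function $H=X-F(s)$ satisfies $\dot H\leq\Psi(s,X)$, where
\[
\Psi(s,X)=X(1+X)(s^2-1)-\frac{sF'(s)}{12}\big(6(3-s^2)-X(s+3)^2\big).
\]

\begin{lemma}
$\Psi(s,F(s))\leq0$ for $0<s\leq\sqrt3$.
\end{lemma}

\textit{Proof of Lemma 6: }For $s\leq1$ the value is $2(s^2-1)\leq0$. For $s=1+t\geq1$ put
\[
J=N(4+t)^2-6(2-2t-t^2)P=8+60t-78t^2-29t^3+4t^4+2t^5.
\]
Then
\[
\Psi(s,F(s))=-\frac t{3P^3}\Big[(1+t)(12+12t-5t^2)J-3(2+t)PN(P+N)\Big].
\]
The coefficients of $1,t,\dots,t^8$ in the two products inside the bracket are
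\[
\begin{array}{rrrrrrrrr}
96,&912,&560,&-1840,&-1494,&307,&221,&-6,&-10,\\
96,&768,&1296,&-2208,&-4290,&3168,&930,&-576,&60.
\end{array}
\]
The bracket therefore equals $t\,\Pi(t)$, where
\begin{align*}
\Pi(t)&=144-736t+368t^2+2796t^3-2861t^4-709t^5+570t^6-70t^7\\
&=(1-3t)^2A(t)+(10-13t-t^2+6t^4-2t^5+2t^7),\\
A(t)&=134+81t-351t^2-39t^3+58t^4-8t^5.
\end{align*}
We show that $\Pi>0$ on $[0,0.74]$, which contains $[0,\sqrt3-1]$. On this interval $A''=-702-234t+696t^2-160t^3<0$. Since $A(0)=134$ and $A(0.74)>1$, it follows that $A>0$. The remaining term in $\Pi$ is at least
\[
(10-13t)+(4t^4-t^2)\geq0.38-\frac1{16}>0.
\]
\done

Near the centre $X$ is small, so $H<0$ there. As long as $H<0$ we have $0\leq X\leq1$. On this range $\Psi$ is Lipschitz in $X$, uniformly in $s$. Lemma 6 then gives
\[
\dot H\leq\Psi(s,X)-\Psi(s,F(s))\leq C|H|=-CH.
\]
Hence $r^CH$ is non-increasing, and $H$ cannot reach zero in $(0,R_1)$. Thus $X<F(s)\leq1$ on $(0,R_1)$, which completes the proof of Theorem 4.
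\done

\end{document}
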